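\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\step}[1]{\smallskip\noindent\underline{$\triangleright$ \emph{#1.}}}

\begin{document}

\title[Stability of the actions for quintic NLS: a short proof]
{A short proof of the stability of the actions for quintic nonlinear
Schr\"odinger equations in $H^{2/5^+}(\T)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

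\begin{abstract}
Bernier, Gr\'ebert and Robert proved that, for the quintic Schr\"odinger
equation on the circle with a non-resonant potential, the low actions of small
$H^s$ solutions, $s>2/5$, are almost conserved for super-polynomial times. We
give a short proof of this result, including the existence of the global
solution. Convolution and multiplicative potentials are treated together. The
second generation $I$-method is replaced by one identity for finite
differences, and the sequence of symplectic changes of variables by one
polynomial. We use no Bourgain spaces and no asymptotics of eigenfunctions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A function in $H^s(\T)$ with $s<1/2$ may be unbounded and have infinite energy.
Bernier, Gr\'ebert and Robert \cite{BGR} showed that normal forms nevertheless
describe the long time behavior of Schr\"odinger equations at this regularity.
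Their proof has two parts. The first is a Birkhoff normal form in $L^2$ for a
finite dimensional truncation of the equation. The second, and longer, is a
polynomial bound on the growth of a Sobolev norm, which makes the truncation
error small. It is obtained by adapting the second generation $I$-method of
Li--Wu--Xu \cite{LWX} to each of the two kinds of potentials. We keep this
division and give a short argument for each part.

\subsection{Main results and comments}
On $\T=\R/2\pi\Z$ we consider
\begin{equation}\label{NLS}\tag{NLS}
i\partial_tu=Lu+F(u),\qquad L=-\partial_x^2+B,\qquad F(u)=\sigma|u|^4u,
\quad \sigma=\pm1,
\end{equation}
where $B$ is one of the following operators:
\begin{itemize}
\item $Bu=V*u$, where the Fourier coefficients $V_j$ of $V$ are real and bounded;
\item $Bu=Wu$, where $W$ is real, even and Lipschitz (for instance $W\in H^4$).
\end{itemize}
By a solution we mean a mild solution which is continuous in time with values
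in $H^{2/5}$. Since $H^{2/5}\subset L^{10}$, the nonlinearity is then
continuous with values in $L^2$. We first state the well-posedness result.

\begin{proposition}\label{prop:gwp}
Let $2/5<s_1<s\le5/12$. There exist $\eps_0,C>0$ such that, if
$\|u^{(0)}\|_{H^s}\le\eps\le\eps_0$, then \eqref{NLS} has a unique solution
$u\in C(\R;H^{2/5})$ with $u(0)=u^{(0)}$. Its $L^2$ norm is constant and
\begin{equation}\label{growth}
\|u(t)\|_{H^{s_1}}\le C\eps\langle t\rangle^{15},\qquad t\in\R.
\end{equation}
If moreover $u^{(0)}\in H^a$ for some $a\ge 2/5$ and $B$ is bounded on $H^a$,
then $u\in C(\R;H^a)$.
\end{proposition}

The operator $B$ is bounded on $H^a$ for every $a$ in the convolution case. In
the multiplicative case this holds for $a\le1$, and for $a\le4$ if $W\in H^4$.
The non-resonance condition is the one of \cite{BGR}.

\begin{definition}\label{def:nr}
A family $(\omega_j)_{j\in\mathcal I}$ of real numbers, $\mathcal I\subset\Z$,
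is \emph{strongly non-resonant} if there are $\alpha>0$ and $\rho\in(0,1]$ such that
\[
\Big|\sum_{j=1}^q m_j\omega_{h_j}\Big|\ge
\rho\big(2\min_j\langle h_j\rangle\big)^{-\exp(\alpha\sum_j|m_j|)}
\]
whenever $h_1,\dots,h_q\in\mathcal I$ are distinct and $m_1,\dots,m_q$ are
non-zero integers with sum zero.
\end{definition}

\subsubsection{The convolution potential}
Here $u_k=(2\pi)^{-1/2}\int_\T u\,e^{-ikx}\dd x$ for $k\in\Z$.

\begin{theorem}[{\cite[Theorem 1.3]{BGR}}]\label{thm:conv}
Let $Bu=V*u$, and assume that the frequencies $\omega_j=j^2+(2\pi)^{1/2}V_j$
are strongly non-resonant. For all $s>2/5$ and $\nu>0$ there exist
$\eps_1,\mu>0$ such that, if $\|u^{(0)}\|_{H^s}\le\eps\le\eps_1$, then the
global solution of \eqref{NLS} with $u(0)=u^{(0)}$ satisfies, for all $k\in\Z$,
\[
|t|<\eps^{-\mu\log\frac{\log\eps^{-1}}{\log(2\langle k\rangle)}}
\quad\Longrightarrow\quad
\big||u_k(t)|^2-|u_k(0)|^2\big|\le\eps^{6-\nu}.
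\]
\end{theorem}

\subsubsection{The multiplicative potential}
Let $(\omega_j)_{j\ge1}$ be the increasing sequence of Dirichlet eigenvalues of
$-\partial_x^2+W$ on $[0,\pi]$, and $(f_j)_{j\ge1}$ the corresponding real
orthonormal eigenfunctions. Here $u_k=\int_0^\pi uf_k\,\dd x$.

\begin{theorem}[{\cite[Theorem 1.7]{BGR}}]\label{thm:mult}
Let $Bu=Wu$, and assume that $(\omega_j)_{j\ge1}$ is strongly non-resonant. For
all $s>2/5$ and $\nu>0$ there exist $\eps_1,\mu>0$ such that, if $u^{(0)}$ is
odd and $\|u^{(0)}\|_{H^s}\le\eps\le\eps_1$, then the global solution of
\eqref{NLS} with $u(0)=u^{(0)}$ satisfies, for all $k\ge1$,
\[
|t|<\eps^{-\mu\log\frac{\log\eps^{-1}}{\log\langle k\rangle}}
\quad\Longrightarrow\quad
\big||u_k(t)|^2-|u_k(0)|^2\big|\le\eps^{6-\nu}.
\]
\end{theorem}

\subsubsection{Comments}
\begin{itemize}
\item No result of \cite{BGR} is used. Uniqueness in Proposition~\ref{prop:gwp}
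is unconditional, so our solution is the one that \cite{BGR} constructs in a
Bourgain space.
\item The constant $\mu$ depends only on $\alpha$, $s$ and $\nu$. In
Theorem~\ref{thm:mult} a Lipschitz potential suffices, whereas \cite{BGR}
assumes $W\in H^4$.
\item The growth bound of \cite{BGR} is in $H^s$. Ours is in $H^{s_1}$, which
is all that the theorems require. We do not revisit the proof, given in
\cite{BGR}, that suitable random potentials satisfy Definition~\ref{def:nr}.
\item Apart from textbook facts, we quote the Christ--Kiselev lemma \cite{CK}
and an upper bound of Shiu \cite{Shiu} for short sums of multiplicative
functions. The latter is only needed to continue the solution beyond the times
of the two theorems (Remark~\ref{rk:shiu}).
\end{itemize}

\subsubsection{Related literature}
Long time stability through Birkhoff normal forms goes back, for smooth
solutions, to Bourgain \cite{Bou96} and Bambusi--Gr\'ebert \cite{BG06}.
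Bernier--Gr\'ebert \cite{BG21} reached the energy space with a non-resonance
condition involving the smallest index. We know of no proof of
Theorems~\ref{thm:conv} and~\ref{thm:mult} other than that of \cite{BGR}. From
that paper we take the truncation, the estimate of its error in $L^{10}$, the
separate treatment of the high actions and the choice of the order of the
normal form. We also take the idea, which originates in \cite{Bou04}, of
measuring a polynomial on the level sets of the small divisor. Building formal
integrals by Lie series is classical, see \cite{GG}.

For $B=0$, global well-posedness for small mass is known for $s>2/5$
\cite{LWX}, $s>1/3$ \cite{Sch}, $s>131/624$ \cite{McC} and, recently, $s>0$
\cite{SY}. These works rest on the $I$-method \cite{CKSTT}. The last three
combine it with Strichartz estimates without loss on short time intervals, as we
do, and Skouloudis--Yu \cite{SY} need only the first modified energy. Our
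functional \eqref{Ey} is a physical space relative of that energy. Its
derivative is cubic in the increments of $u$, like the energy flux in the work
of Constantin--E--Titi \cite{CET} on Onsager's conjecture.

\subsection{Sketch of proof}

\subsubsection{A modified action}
We keep the modes with $|\omega_j|\le M^2$ and construct a polynomial
$J=|u_k|^2+O(u^6)$ which commutes with the truncated Hamiltonian up to a term of
degree $4r+6$. This is finite algebra. Since $r$ is at most of order
$\log\log\eps^{-1}$, we can lose a factor $2^r$ at each order and count terms
crudely. A smooth function of the small divisor acts on polynomials as an
average along the linear flow. Hence we never estimate the coefficients of a
polynomial, and the eigenfunctions of $L$ play no role.

\subsubsection{Finite differences}
To prove \eqref{growth} we propagate the bound $\|w\|_{L^2}\lesssim\eps y^s$,
where $w=u(\cdot+y)-u$ and $y$ is small. Let $v$ be the mean of $u$ over
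$[x,x+y]$, so that $\partial_xv=w/y$. In the time derivative of
$\frac12\|w\|_{L^2}^2+\frac\sigma6y^2\|v\|_{L^6}^6$, the leading terms, which
are quadratic in $w$, cancel. The main remaining term contains three increments
of $u$. Each is $O(y^{3/10})$ in $L^6_{t,x}$, and $y^{9/10}$ is much smaller
than $y^{2s}$.

\subsection{Notation and Strichartz estimates}
We write $\|\cdot\|$ for the $L^2(\T)$ norm,
$\langle f,g\rangle=\Re\int_\T f\bar g$, $L^p_I=L^p(I\times\T)$ and
$\delta_yf=f(\cdot+y)-f$. The Fourier projector on $|j|\le N$ is $S_N$, and
$\Delta_N=S_{2N}-S_N$. In both cases $B$ is bounded and self-adjoint on $L^2$, and
\begin{equation}\label{comm}
\|[\delta_y,B]f\|\lesssim|y|\,\|f\|.
\end{equation}
So $B$ is bounded on $H^1$ and, by interpolation, on $H^a$ for $0\le a\le1$.
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:str}
For $N\ge1$ and $0<\tau\le1$ there is $K(N,\tau)\ge1$ with the following
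property. Let $I$ be a compact interval of length at most $\tau$, let $S$ be the
Fourier projector on a subset of $[-N,N]$, and let $w,f,g\in C(I;L^2)$ satisfy
$S(i\partial_tw+\partial_x^2w-f-g)=0$. Then
\begin{equation}\label{str}
\|Sw\|_{L^6_I}\le K(N,\tau)\Big(\sup_I\|Sw\|+\sup_I\|Sf\|+\|g\|_{L^{6/5}_I}\Big).
\end{equation}
Moreover,
\begin{itemize}
\item[(i)] $\log K(N,1)\le C\log N/\log\log N$ for $N\ge3$, with $C$ absolute;
\item[(ii)] $K(N,N^{-\eta})\le C_\eta$ for every $\eta\in(0,1)$.
\end{itemize}
\end{lemma}

Part (i) is due to Bourgain \cite{Bou93}. Part (ii) is a weak form of
\cite[Theorem~1.1]{SY}, which is proved there by decoupling. We obtain it in a
few lines from Shiu's bound.

\section{A modified action in Euclidean spaces}\label{sec:nf}

\subsection{Functional setting}
Fix a finite set $\cM$, an integer $r\ge1$, a number $M\ge2$ and frequencies
$\omega_j\in[-M^2,M^2]$, $j\in\cM$. On the Euclidean space $\C^\cM$ put
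$L=\operatorname{diag}(\omega_j)$ and $Z=\frac12\sum\omega_j|v_j|^2$. All
implicit constants in this section are absolute.

\subsubsection{Polynomials}
Let $\cP_n$ be the complex span of the monomials
\[
v_{j_1}\cdots v_{j_q}\,\overline{v_{l_1}}\cdots\overline{v_{l_q}},\qquad q=2n+1.
\]
The \emph{small divisor} of such a monomial is
$\Omega=\sum_p(\omega_{j_p}-\omega_{l_p})$. For a function $g:\R\to\C$, the
operator $g(\Omega)$ multiplies each monomial by the value of $g$ at its small
divisor. The Poisson bracket
\[
\{G,G'\}=2i\sum_{j\in\cM}\big(\partial_{\overline{v_j}}G\,\partial_{v_j}G'
-\partial_{v_j}G\,\partial_{\overline{v_j}}G'\big)
\]
maps $\cP_m\times\cP_n$ to $\cP_{m+n}$, adds small divisors, and satisfies
$\{G,Z\}=-i\Omega G$. If $H$ is real and
$i\partial_tv_j=2\partial_{\overline{v_j}}H$, then $\partial_tG(v)=\{G,H\}(v)$.

Set $\|G\|_\infty=\sup_{\|v\|\le1}|G(v)|$. For $G\in\cP_n$ we have
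\begin{equation}\label{grad}
|\dd G(v)(h)|\le2(4n+2)\|G\|_\infty\|v\|^{4n+1}\|h\|.
\end{equation}
Indeed, let $\|v\|=\|h\|=1$. If $h=v$, use Euler's identity. If $h$ is
orthogonal to $v$ for the real scalar product, apply Bernstein's inequality to
the trigonometric polynomial $G(v\cos\theta+h\sin\theta)$.

\subsubsection{Spectral windows}
If $g\in C_c^\infty(\R)$ is written as $g(x)=\int\check g(t)e^{itx}\dd t$, then
\begin{equation}\label{avg}
(g(\Omega)G)(v)=\int_\R\check g(t)\,G(e^{itL}v)\,\dd t.
\end{equation}
Since $e^{itL}$ is unitary, $g(\Omega)$ has norm at most
$\|\check g\|_{L^1}\lesssim\|g\|_{H^1}$ for $\|\cdot\|_\infty$. Fix
$\psi\in C_c^\infty(-1,1)$, equal to $1$ near $0$, with
$\sum_{a\in\Z}\psi(\cdot-a)=1$. Define
\[
G^a=\psi(\Omega-a)G,\qquad \|G\|_*=\sup_{a\in\Z}\|G^a\|_\infty,\qquad
\|G\|_\Sigma=\sum_{a\in\Z}\|G^a\|_\infty\ge\|G\|_\infty.
\]
Cutting off $g$ near $a$, we get for every smooth $g$
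\begin{equation}\label{mult}
\|g(\Omega)G^a\|_\infty\lesssim\|g\|_{C^1([a-2,a+2])}\|G^a\|_\infty.
\end{equation}

\begin{lemma}\label{lem:bracket}
There is $b$ with $1\le b\lesssim r^2$ such that, for $\chi\in\cP_m$,
$G\in\cP_n$ and $m,n\le r$,
\[
\|\{\chi,G\}\|_\infty\le b\|\chi\|_\infty\|G\|_\infty,\qquad
\|\{\chi,G\}\|_*\le b\|\chi\|_\Sigma\|G\|_*.
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{grad}. Since small divisors add,
\[
\{\chi,G\}^a=\psi(\Omega-a)\sum_{|a'+a''-a|\le2}\{\chi^{a'},G^{a''}\}.
\]
There are five values of $a''$ for each $a'$, so the second bound follows from
the first, after enlarging $b$.
\end{proof}

\begin{lemma}\label{lem:hom}
Let $\gamma\in(0,1]$ and $G\in\cP_n$, $n\le r$. There is $\chi\in\cP_n$ such
that $G+\{\chi,Z\}$ only contains monomials with $|\Omega|<\gamma$, and
\[
\|\chi\|_\Sigma+\|\{\chi,Z\}\|_*\lesssim\gamma^{-2}\log(rM)\,\|G\|_*.
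\]
\end{lemma}
\begin{proof}
Take $\chi=g(\Omega)G$ with $g(x)=(1-\psi(x/\gamma))/(ix)$. Then
$G+\{\chi,Z\}=\psi(\Omega/\gamma)G$. As
$|g|+|g'|\lesssim\gamma^{-2}\langle x\rangle^{-1}$, \eqref{mult} gives
\[
\|\chi^a\|_\infty\lesssim\gamma^{-2}\langle a\rangle^{-1}\|G\|_*,\qquad
\|\{\chi,Z\}^a\|_\infty\lesssim\gamma^{-2}\|G\|_*.
\]
Finally, $\chi^a=0$ when $|a|>(4r+2)M^2+1$.
\end{proof}

\subsection{The modified action}

\begin{theorem}\label{thm:J}
Let $P\in\cP_1$, $k\in\cM$ and $\gamma\in(0,1]$. Assume that every monomial of
$\cP_1,\dots,\cP_r$ with $|\Omega|<\gamma$ commutes with $|v_k|^2$. Set
\[
\Lambda=C_0\,2^r\gamma^{-2}(1+\|P\|_*)\log M,
\]
where $C_0$ is a large absolute constant. Then there are $J_n\in\cP_n$ with
$\|J_n\|_\infty\le\Lambda^{4n}$ such that $J=|v_k|^2+J_1+\dots+J_r$ satisfies
\[
\{J,Z+P\}=\{J_r,P\}.
\]
\end{theorem}

\begin{proof}
We compute in the Lie algebra $\bigoplus_{n\ge0}\cP_n$ modulo the ideal
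$\bigoplus_{n>r}\cP_n$. For $\chi=\chi_1+\dots+\chi_r$ with $\chi_n\in\cP_n$,
the derivation $\ad_\chi=\{\chi,\cdot\}$ is nilpotent. Thus $e^{\ad_\chi}$ is a
finite sum and preserves brackets.

\step{Step 1: choice of $\chi$}
The component of $e^{\ad_\chi}(Z+P)$ in $\cP_n$ is $G_n+\{\chi_n,Z\}$. Here
$G_1=P$ and, for $n\ge2$, $G_n$ is a sum of at most $2^n$ terms of the form
\begin{align*}
&\tfrac1{m!}\ad_{\chi_{n_1}}\cdots\ad_{\chi_{n_m}}P,
&& m\ge1,\quad n_1+\dots+n_m=n-1,\\
&\tfrac1{m!}\ad_{\chi_{n_1}}\cdots\ad_{\chi_{n_{m-1}}}\{\chi_{n_m},Z\},
&& m\ge2,\quad n_1+\dots+n_m=n.
\end{align*}
These only involve $\chi_1,\dots,\chi_{n-1}$. We can therefore define $\chi_n$
recursively, by applying Lemma~\ref{lem:hom} to $G_n$. We claim that
\begin{equation}\label{ind}
\|G_n\|_*\le\Lambda^{4n-3},\qquad
b\|\chi_n\|_\Sigma+\|\{\chi_n,Z\}\|_*\le\Lambda^{4n-2}.
\end{equation}
The first bound implies the second by Lemma~\ref{lem:hom}, because
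$r^2\log(rM)\lesssim2^r\log M$. The first bound is clear for $n=1$. For $n\ge2$,
each term of $G_n$ has at least two factors, whose indices add up to $n$ if $P$
is given the index $1$. By Lemma~\ref{lem:bracket} and induction, its norm
$\|\cdot\|_*$ is at most $\Lambda^{4n-4}$. Since $2^n\le\Lambda$, \eqref{ind} follows.

\step{Step 2: definition of $J$}
Let $J=e^{-\ad_\chi}|v_k|^2$. Its component $J_n$, $1\le n\le r$, is a sum of at
most $2^n$ iterated brackets. By Lemma~\ref{lem:bracket} and \eqref{ind}, each
has norm $\|\cdot\|_\infty$ at most $\Lambda^{4n-2}$. So
$\|J_n\|_\infty\le\Lambda^{4n}$. By construction, $e^{\ad_\chi}(Z+P)$ commutes
with $|v_k|^2$. Hence, in the quotient,
\[
\{J,Z+P\}=e^{-\ad_\chi}\big\{|v_k|^2,e^{\ad_\chi}(Z+P)\big\}=0.
\]
The polynomial $\{J,Z+P\}$ thus reduces to its component in $\cP_{r+1}$, which
is $\{J_r,P\}$.
\end{proof}

\section{Proof of Theorems \ref{thm:conv} and \ref{thm:mult}}

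We may assume that $s\le5/12$ and $\nu\le1$. Fix $s_1\in(2/5,s)$ and set
$\kappa=s_1-2/5$. Let $u$ be given by Proposition~\ref{prop:gwp}, which is proved
in section~\ref{sec:gwp}. Implicit constants do not depend on $\eps$ or $k$.

In the convolution case, let $\mathcal H=L^2(\T)$ and
$e_j=(2\pi)^{-1/2}e^{ijx}$. In the multiplicative case, let $\mathcal H$ be the
space of odd $L^2$ functions and $e_j$ the odd extension of $f_j/\sqrt2$. The
solution then stays odd, by uniqueness. In both cases $(e_j)$ is an orthonormal
basis of $\mathcal H$, $Le_j=\omega_je_j$, and $|\omega_j-j^2|\lesssim1$ by the
min-max principle. From now on $u_j$ denotes the coordinate on $e_j$. This
changes $u_j$ by a harmless factor $\sqrt2$ in the multiplicative case. Set
\[
\ell=\max\Big(1,\log\frac{\log\eps^{-1}}{\log(2\langle k\rangle)}\Big),
\qquad T=\eps^{-\mu\ell}.
\]
It suffices to find $\mu>0$ such that, for small $\eps$,
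\begin{equation}\label{goal}
\big||u_k(t)|^2-|u_k(0)|^2\big|\lesssim\eps^{6-\nu/2}\qquad\text{for }|t|\le T.
\end{equation}
Indeed, $2\langle k\rangle\le\langle k\rangle^3$ for $k\ge1$, so
Theorem~\ref{thm:mult} follows with $\mu/3$ in place of $\mu$. A small constant
$c=c(\alpha,\nu)\in(0,1)$ will be fixed in section~\ref{sec:opt}, and we take
\[
\mu=c\min(\nu,\kappa)/152.
\]

\subsection{The high actions}
Suppose that $\ell<1/c$. For $|t|\le T$, \eqref{growth} gives
\[
\big|\partial_t|u_k|^2\big|\le2\|u\|\,\|u\|_{L^{10}}^5\lesssim\eps^6T^{75}.
\]
Since $T^{76}\le\eps^{-76\mu/c}\le\eps^{-\nu/2}$, \eqref{goal} follows.

\subsection{Truncation for the low actions}
Suppose now that $\ell\ge1/c$. Set
\[
r=\lfloor c\ell\rfloor\ge c\ell/2,\qquad M=\eps^{-r},\qquad
\gamma=\rho\,(2\langle k\rangle)^{-\exp(\alpha(4r+2))},
\]
and $\cM=\{j:\omega_j\le M^2\}$. For small $\eps$ we have $|\omega_j|\le M^2$ on
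$\cM$. Also $k\in\cM$, because $2\langle k\rangle=\eps^{-e^{-\ell}}\le\eps^{-1/2}$.

Consider a monomial of $\cP_n$, $n\le r$, which does not commute with $|v_k|^2$.
Its degrees in $v_k$ and $\overline{v_k}$ differ. After cancellations, its small
divisor is therefore a sum as in Definition~\ref{def:nr}, in which $k$ is one of
the $h_j$ and $\sum|m_j|\le4r+2$. So $|\Omega|\ge\gamma$, which is the
hypothesis of Theorem~\ref{thm:J}.

Let $\Pi$ be the orthogonal projector on the span of $(e_j)_{j\in\cM}$, which we
identify with $\C^\cM$. On this space, $P(v)=\frac\sigma6\int_\T|v|^6$ belongs
to $\cP_1$. The function $v=\Pi u$ satisfies $\|v\|\le\eps$ and
\begin{equation}\label{trunc}
i\partial_tv_j=2\partial_{\overline{v_j}}(Z+P)(v)+g_j,\qquad g=\Pi\big(F(u)-F(v)\big).
\end{equation}
For $f\in\mathcal H$ and $0\le a\le1$ we have
\begin{equation}\label{equiv}
\|f\|_{H^a}^2\simeq\sum_j\langle\omega_j\rangle^a|f_j|^2.
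\end{equation}
This is clear for $a=0$, holds for $a=1$ because $B$ is bounded, and follows in
general by interpolation. Using $H^{2/5}\subset L^{10}$, \eqref{equiv} and
\eqref{growth}, we get for $|t|\le T$
\begin{equation}\label{g}
\|g\|\lesssim\|u\|_{H^{2/5}}^4\|u-v\|_{H^{2/5}}
\lesssim M^{-\kappa}\|u\|_{H^{s_1}}^5\lesssim\eps^{5+\kappa r}T^{75}.
\end{equation}

\subsection{Estimates of the nonlinearity}
We claim that
\begin{equation}\label{P}
\|P\|_\infty\lesssim M^2,\qquad\|P\|_*\lesssim K(M^2,1)^6.
\end{equation}
The first bound follows from $H^{1/3}\subset L^6$ and \eqref{equiv}. For the
second, let $w_0\in\C^\cM$ with $\|w_0\|\le1$, and $w(t)=e^{-itL}w_0$. By
\eqref{equiv}, $\|w\|_{H^1}\lesssim M$, so that
\[
\|w-S_{M^2}w\|_{L^6(\T)}\lesssim M^{-4/3}\|w\|_{H^1}\lesssim1.
\]
We bound $S_{M^2}w$ by \eqref{str} with $f=Bw$ and $g=0$. This gives
$\int_I|P(w(t))|\,\dd t\lesssim K(M^2,1)^6$ on every unit interval $I$. As
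$\check\psi$ decays rapidly, \eqref{avg} yields
$|P^a(w_0)|\lesssim K(M^2,1)^6$ for all $a$.

\subsection{Choice of the parameters and conclusion}\label{sec:opt}
We estimate the factors of the constant $\Lambda$ of Theorem~\ref{thm:J}. If
$12\alpha c\le1$, then $\alpha(4r+2)\le\ell/2$, and so
\[
\gamma^{-1}=\rho^{-1}\eps^{-\exp(\alpha(4r+2)-\ell)}\le\rho^{-1}\eps^{-\exp(-1/(2c))}.
\]
Next, $r\le c\ell\le2c\log\log\eps^{-1}$. Hence
$2^r\log M\lesssim(\log\eps^{-1})^3$ and, by Lemma~\ref{lem:str}\,(i),
\[
\log K(M^2,1)\le C\frac{r\log\eps^{-1}}{\log\log\eps^{-1}}\le2Cc\log\eps^{-1}
\]
with $C$ absolute. By \eqref{P}, we can thus fix $c=c(\alpha,\nu)$ so that
$\Lambda^4\le\eps^{-\nu/2}$ for all small $\eps$.

The polynomial $J$ of Theorem~\ref{thm:J} then satisfies
$\|J_n\|_\infty\le\eps^{-n\nu/2}$. For $\|v\|\le\eps$, summing over $n$ and using
\eqref{grad}, Lemma~\ref{lem:bracket} and \eqref{P}, we obtain
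\begin{gather*}
\big|J(v)-|v_k|^2\big|\lesssim\eps^{6-\nu/2},\qquad\|\dd J(v)\|\lesssim\eps,\\
|\{J_r,P\}(v)|\lesssim r^2\eps^{-r/2}M^2\eps^{4r+6}\lesssim\eps^{6+r}.
\end{gather*}
Therefore, by \eqref{trunc} and \eqref{g}, for $|t|\le T$,
\[
|\partial_tJ(v)|=\big|\{J_r,P\}(v)+\dd J(v)(-ig)\big|\lesssim\eps^{6+\kappa r}T^{75}.
\]
Since $T^{76}\le\eps^{-152\mu r/c}\le\eps^{-\kappa r}$, the quantity $J(v(t))$
varies by $O(\eps^6)$ on $[-T,T]$. As $v_k=u_k$, this proves \eqref{goal}. \qed

\section{Global well-posedness}\label{sec:gwp}

This section proves Proposition~\ref{prop:gwp}. Implicit constants depend only
on $B$, $s$, $s_1$ and the regularity $a$. We use the following consequence of
Duhamel's formula: if $w,f\in C(I;L^2)$ and $i\partial_tw=-\partial_x^2w+f$, then
\begin{equation}\label{mass}
\tfrac12\partial_t\|w\|^2=\langle w,-if\rangle.
\end{equation}
In particular, solutions of \eqref{NLS} have constant $L^2$ norm.

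\subsection{A rough bound on the high frequencies}

\begin{lemma}\label{lem:rough}
Let $u$ be a solution on a compact interval $I$ of length at most $1$, and
$A=\sup_I\|u\|_{H^{2/5}}$. Then, for $N\ge1$,
\[
\|\Delta_Nu\|_{L^6_I}\lesssim N^{-8/25}(A+A^5),\qquad
\|u\|_{L^6(I;L^\infty)}\lesssim A+A^5.
\]
\end{lemma}
\begin{proof}
Since $\Delta_NF(S_{N/5}u)=0$, we can apply \eqref{str} with $S=\Delta_N$,
$f=Bu$ and $g=F(u)-F(S_{N/5}u)$. We have
$\|\Delta_Nu\|+\|\Delta_NBu\|\lesssim N^{-2/5}A$. H\"older's inequality and the
embeddings $H^{2/5}\subset L^{10}$, $H^{1/15}\subset L^{30/13}$ give
\[
\|g\|_{L^{6/5}(\T)}\lesssim A^4\|u-S_{N/5}u\|_{H^{1/15}}\lesssim N^{-1/3}A^5.
\]
The first bound follows, as $K(2N,1)\lesssim N^{1/75}$. For the second, use
$\|\Delta_Nu\|_{L^\infty}\lesssim N^{1/6}\|\Delta_Nu\|_{L^6}$ and sum over dyadic $N$.
\end{proof}

\subsection{The a priori estimate}

\begin{lemma}\label{lem:apriori}
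Let $T\ge1$ and $T_0\le T$. If $u\in C([0,T_0];H^1)$ is a solution with
$\|u(0)\|_{H^s}\le\eps\le\eps_0$, and $\eps_0$ is small enough, then
$\|u(t)\|_{H^{s_1}}\lesssim\eps T^{15}$ on $[0,T_0]$.
\end{lemma}

\begin{proof}
Let $h<1$ be a power of $2$, to be chosen at the end. Until then, constants do
not depend on $h$. The function
\[
m(t)=\sup_{0<y\le h}y^{-s}\|\delta_yu(t)\|
\]
is continuous, and $m(0)\le2\eps$. We assume that $m\le4\eps$ on some interval
$[0,T_1]\subset[0,T_0]$, and we show that $m\le3\eps$ there.

On $[0,T_1]$ we have $\|\delta_yu\|\le4\eps(y/h)^s$ for all $y>0$, since
$\|u\|\le\eps$. As $\|\Delta_Nu\|\lesssim\|\delta_{1/N}u\|$ and $s_1<s<1/2$, it
follows that
\begin{equation}\label{Hs1}
\|u\|_{H^{s_1}}\lesssim\eps h^{-1/2}.
\end{equation}

\step{Step 1: space-time bounds}
Let $I\subset[0,T_1]$ have length at most $\tau=h^{1/30}$. We claim that
\begin{equation}\label{L6}
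\|u\|_{L^6_I}\lesssim\eps,\qquad
\|\delta_yu\|_{L^6_I}\lesssim\eps y^{3/10}\quad(0<y\le h).
\end{equation}
Take $M=h^{-125}$. Lemma~\ref{lem:rough} and \eqref{Hs1} give, with $N$ dyadic,
\[
\sum_{N\ge M}N^{3/10}\|\Delta_Nu\|_{L^6_I}\lesssim M^{-1/50}\eps h^{-5/2}=\eps.
\]
By Bernstein's inequality,
$\|\delta_y\Delta_Nu\|_{L^6_I}\lesssim(Ny)^{3/10}\|\Delta_Nu\|_{L^6_I}$. Hence
$u-S_Mu$ satisfies both bounds in \eqref{L6}. For the low frequencies, note that
$K(M,\tau)\lesssim1$ by Lemma~\ref{lem:str}\,(ii). We apply \eqref{str} with
$S=S_M$ to $u$ and to $\delta_yu$. By \eqref{comm},
$\|\delta_yBu\|\lesssim\eps y^s$. We obtain
\[
\|u\|_{L^6_I}\lesssim\eps+\|u\|_{L^6_I}^5,\qquad
\|\delta_yu\|_{L^6_I}\lesssim\eps y^{3/10}+\|u\|_{L^6_I}^4\|\delta_yu\|_{L^6_I}.
\]
For small $\eps_0$, the first inequality and continuity in the length of $I$
give $\|u\|_{L^6_I}\lesssim\eps$. The last term of the second inequality can then
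be absorbed.

\step{Step 2: the identity}
Fix $y\in(0,h]$. Let $\mathcal Af=\frac1y\int_0^yf(\cdot+z)\,\dd z$, and set
$w=\delta_yu$ and $v=\mathcal Au$. Then $\partial_xv=w/y$, and $v$ is continuous
in $H^2$ and $C^1$ in $L^2$. Define
\begin{equation}\label{Ey}
E=\frac12\|w\|^2+\frac\sigma6y^2\int_\T|v|^6\,\dd x.
\end{equation}
By \eqref{mass} and the self-adjointness of $B$,
\[
\tfrac12\partial_t\|w\|^2=\langle w,-i\delta_yF(u)\rangle+\langle w,-i[\delta_y,B]u\rangle.
\]
The derivative of the second term of $E$ is
$y^2\langle F(v),i\partial_x^2v-i\mathcal A(F(u)+Bu)\rangle$. Let $F'$ denote the
real differential of $F:\C\to\C$. An integration by parts gives
\[
y^2\langle F(v),i\partial_x^2v\rangle=-\langle F'(v)w,iw\rangle=\langle w,iF'(v)w\rangle.
\]
Since $\langle F(v),iF(v)\rangle=0$, we conclude that
\begin{equation}\label{flux}
\begin{split}
\partial_tE={}&\big\langle w,-i\big(\delta_yF(u)-F'(v)w\big)\big\rangle
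+y^2\big\langle F(v),-i\big(\mathcal AF(u)-F(v)\big)\big\rangle\\
&+\big\langle w,-i[\delta_y,B]u\big\rangle
+y^2\big\langle F(v),-i\mathcal ABu\big\rangle.
\end{split}
\end{equation}

\step{Step 3: estimate of the four terms}
Let $I$ be as in Step 1. By \eqref{L6} and Minkowski's inequality,
\[
\|v\|_{L^6_I}\lesssim\eps,\qquad
\|u(\cdot+z)-v\|_{L^6_I}\lesssim\eps y^{3/10}\quad(0\le z\le y).
\]
Moreover, $m\le4\eps$ gives $\|v\|_{H^1}\lesssim\eps y^{s-1}$, whence
\begin{equation}\label{vinf}
\|v\|_{L^\infty}^4\lesssim\|v\|^2\|v\|_{H^1}^2\lesssim\eps^4y^{2s-2}.
\end{equation}
We now integrate over $I$ the absolute value of each term of \eqref{flux}.
\begin{itemize}
\item Since $\delta_yF(u)=\int_0^1F'(u+\theta w)w\,\dd\theta$, we have pointwise
\[
|\delta_yF(u)-F'(v)w|\lesssim(|u|+|v|+|w|)^3(|u-v|+|w|)\,|w|.
\]
By H\"older's inequality, the first term contributes $O(\eps^6y^{9/10})$.
\item The function $\mathcal AF(u)-F(v)$ is an average of $F(u(\cdot+z))-F(v)$,
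so it is $O(\eps^5y^{3/10})$ in $L^{6/5}_I$. By \eqref{vinf},
$\|F(v)\|_{L^6_I}\lesssim\eps^5y^{2s-2}$. The second term contributes
$O(\eps^{10}y^{2s+3/10})$.
\item By \eqref{comm}, the third term contributes $O(\eps^2y)$.
\item By the Cauchy--Schwarz inequality,
$\|\mathcal ABu\|_{L^\infty}\lesssim\eps y^{-1/2}$. Since
$\|F(v)\|_{L^{6/5}_I}\lesssim\eps^5$, the last term contributes $O(\eps^6y^{3/2})$.
\end{itemize}
Recalling that $2/5<s\le5/12$ and $y\le h$, we have shown that
\begin{equation}\label{incr}
\int_I|\partial_tE|\,\dd t\lesssim\eps^2y^{9/10}\le\eps^2y^{2s}h^{1/15}.
\end{equation}

\step{Step 4: conclusion}
The interval $[0,T_1]$ is a union of at most $2T/\tau$ intervals $I$. By
\eqref{vinf}, the second term of \eqref{Ey} is $O(\eps^6y^{2s})$. Therefore, on
$[0,T_1]$,
\[
\|\delta_yu(t)\|^2\le\big(4+C\eps^4+CTh^{1/30}\big)\eps^2y^{2s}.
\]
Take $\eps_0$ with $C\eps_0^4\le1$, and let $h$ be the largest admissible value
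with $CTh^{1/30}\le1$. Then $m\le3\eps$ on $[0,T_1]$. By continuity,
$m\le3\eps$ on $[0,T_0]$. Since $h^{-1}\lesssim T^{30}$, the lemma follows from
\eqref{Hs1}.
\end{proof}

\begin{remark}\label{rk:shiu}\rm
Lemma~\ref{lem:str}\,(ii) was used only in Step 1. If we take $\tau=1$ instead,
the bounds \eqref{L6} acquire a factor $K=K(M,1)$, and \eqref{incr} is unchanged,
provided that $K^6\eps^4$ is small. As $M\lesssim T^{3750}$,
Lemma~\ref{lem:str}\,(i) ensures this for $T\le\eps^{-\mu\log\log\eps^{-1}}$ with
$\mu$ small. So, on the time scales of the two theorems, Bourgain's estimate is
the only dispersive input.
\end{remark}

\subsection{Proof of Proposition \ref{prop:gwp}}
We consider positive times; negative times are treated in the same way. For two
solutions $u$ and $\tilde u$, \eqref{mass} and Gr\"onwall's lemma give
\begin{equation}\label{diff}
\|u(t)-\tilde u(t)\|\le\|u(0)-\tilde u(0)\|
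\exp\Big(C\int_0^t\big(\|u\|_{L^\infty}^4+\|\tilde u\|_{L^\infty}^4\big)\Big).
\end{equation}
The integral is finite by Lemma~\ref{lem:rough}, which proves uniqueness.

Let $a\ge2/5$ be such that $u^{(0)}\in H^a$ and $B$ is bounded on $H^a$; for
instance $a=s$. Since $H^{\max(1,a)}$ is an algebra, the datum $S_nu^{(0)}$ has
a maximal solution $u_n$ in this space. The tame estimate
$\|F(u)\|_{H^{a'}}\lesssim\|u\|_{L^\infty}^4\|u\|_{H^{a'}}$ gives, for
$a'\in\{1,a\}$,
\begin{equation}\label{pers}
\|u_n(t)\|_{H^{a'}}\le\|u_n(0)\|_{H^{a'}}
\exp\Big(C\int_0^t\big(1+\|u_n\|_{L^\infty}^4\big)\Big).
\end{equation}
By Lemmas~\ref{lem:apriori} and~\ref{lem:rough}, this integral is bounded on
bounded time intervals, uniformly in $n$. So $u_n$ is global and satisfies
\eqref{growth}. By \eqref{diff}, $(u_n)$ converges in $L^2$, locally uniformly
in time. By \eqref{growth} and interpolation, it also converges in $H^{2/5}$.
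The limit $u$ is a global solution and satisfies \eqref{growth}.

Finally, \eqref{pers} shows that $u$ is locally bounded in $H^a$. With
Lemma~\ref{lem:rough}, this gives $Bu+F(u)\in L^1_{\rm loc}(\R;H^a)$. Duhamel's
formula then yields $u\in C(\R;H^a)$. \qed

\appendix

\section{Proof of Lemma \ref{lem:str}}\label{app}

\step{Step 1: reduction to a lattice point count}
This step follows \cite{Bou93} and, for short times, \cite{McC}. Let
$Q(a,b)=a^2+ab+b^2$. Let $R$ be the largest number of pairs $(a,b)\in\Z^2$ for
which $Q(a,b)$ lies in a given subinterval of $[0,5N^2]$ of length at most $3/\tau$.

Let $\varphi=\sum_{|j|\le N}c_je^{ijx}$. For $\mathbf j=(j_1,j_2,j_3)$, set
$c_{\mathbf j}=c_{j_1}c_{j_2}c_{j_3}$, $n=j_1+j_2+j_3$ and $m=j_1^2+j_2^2+j_3^2$.
Choose an integrable $\phi\ge0$, with $\phi\ge1$ on $[0,1]$, whose Fourier
transform is supported in $[-1,1]$. Expanding the cube of
$e^{it\partial_x^2}\varphi$, we get
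\[
\int_\R\phi(t/\tau)\|e^{it\partial_x^2}\varphi\|_{L^6}^6\,\dd t
\lesssim\tau\sum_{n=n',\ |m-m'|\le1/\tau}|c_{\mathbf j}||c_{\mathbf j'}|.
\]
We have $3m-n^2=2Q(j_1-j_2,j_2-j_3)$, and $\mathbf j$ is determined by $n$ and
these two differences. So each $\mathbf j$ is paired with at most $R$ triples
$\mathbf j'$. By Schur's test,
\[
\|e^{it\partial_x^2}\varphi\|_{L^6_{[0,\tau]}}\le K_0\|\varphi\|,\qquad
K_0^6\lesssim\tau R.
\]
This bounds the contributions of the initial datum and of $f$ to Duhamel's
formula for $Sw$. By duality, the operator
$g\mapsto\int_Ie^{i(t-t')\partial_x^2}Sg(t')\,\dd t'$ has norm at most $K_0^2$
from $L^{6/5}_I$ to $L^6_I$. The Christ--Kiselev lemma \cite{CK} states that an
integral operator in time which is bounded from $L^p$ to $L^q$, $p<q$, for
Banach valued functions, remains bounded when its kernel is restricted to
$t'<t$, with a norm multiplied by at most $C(p,q)$. Hence \eqref{str} holds with
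$K(N,\tau)=C(1+\tau R)^{1/3}$.

\step{Step 2: the count}
An integer $q\ge1$ has $6\lambda(q)$ representations by $Q$, where
$\lambda(q)=\sum_{d\mid q}\big(\frac d3\big)$. The function $\lambda$ is
multiplicative, non-negative and bounded by the number of divisors. For
$\tau=1$, the divisor bound gives $\log R\lesssim\log N/\log\log N$, which is (i).

For (ii) we use \cite[Theorem~1]{Shiu}: if a non-negative multiplicative
function $\lambda$ is bounded by the number of divisors, and $0<\beta<1/2$, then
for $x\ge2$ and $x^\beta<y\le x$,
\[
\sum_{x-y<q\le x}\lambda(q)\le C_\beta\frac y{\log x}
\exp\Big(\sum_{p\le x}\frac{\lambda(p)}p\Big),
\]
where $p$ runs over the primes. Here $\lambda(p)=1+\big(\frac p3\big)$. By
Mertens' theorems, the last sum is $\log\log x+O(1)$, so the right-hand side is
$O_\beta(y)$.

Let $\tau=N^{-\eta}$ and $y=4N^\eta$. Each interval in the definition of $R$ is
contained in some $(x-y,x]$ with $x\le5N^2$. If $x\le y$, there are $O(y)$ pairs
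with $Q(a,b)\le x$. If $x>y$, Shiu's bound applies with $\beta=\eta/2$. In both
cases $\tau R\le C_\eta$, which is (ii). \qed

\end{document}
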